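# The state complexity of shuffle without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzozowski, Jirásková, Liu, Rajasekaran and Szykuła gave an upper bound for the state complexity of the shuffle of an $m$-state and an $n$-state language. They showed that it is attained for $2\le m\le5$, $n\ge2$, and for $m=n=6$. Both cases rest on computer searches, the second of which took 48 days. We give a short proof of the whole theorem by hand. We also show that some restriction on the sizes is necessary: the bound is not attained when $m$ and $n$ are both large.

## 1. Introduction

The *shuffle* $K ⧢ L$ of two languages consists of all interleavings of a word of $K$ with a word of $L$. Let $\kappa(L)$ be the number of states of the minimal complete DFA of $L$, and put
$$f(m,n)=2^{mn-1}+2^{(m-1)(n-1)}(2^{m-1}-1)(2^{n-1}-1).$$

For incomplete automata, Câmpeanu, Salomaa and Yu [2] proved the tight bound $2^{mn}-1$. For complete automata, the best known result is the following.

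**Theorem 1** (Brzozowski et al. [1]).

(a) If $\kappa(K)=m$ and $\kappa(L)=n$, then $\kappa(K ⧢ L)\le f(m,n)$.

(b) For all $m,n\ge2$ there are such $K,L$ over three letters for which all $2^{mn}$ sets of states of the standard shuffle NFA are pairwise distinguishable.

(c) If $2\le\min(m,n)\le5$ or $m=n=6$, then the bound in (a) is attained.

The difficulty lies in (c). For $m\le5$, the proof in [1] combines computer verification up to size $5\times7$, three reduction lemmas, Sperner's theorem, and a six-case analysis for $n\ge8$. The case $m=n=6$ rests on a computation of about 48 days. Caron, Luque and Patrou [3] reformulated the problem in terms of set partitions and left general tightness open. I know of no other proof of (c).

**What is new.**

- The case $\min(m,n)\le5$ follows from one observation. A smallest counterexample is a 0–1 matrix with incomparable rows, incomparable columns and no symmetry, and no such matrix has between two and five rows (Sections 3 and 4). Neither computation nor Sperner's theorem is needed.
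- The case $m=n=6$ is proved by hand, using new reductions and a case distinction on degrees (Section 5).
- The question left open in [1, 3] has a negative answer (Section 6).

**Theorem 2.** The maximum of $\kappa(K ⧢ L)$ over $\kappa(K)=\kappa(L)=n$ is $o(f(n,n))$. Moreover, there is an $n_0$ such that $f(m,n)$ is not attained for any $m,n\ge n_0$.

Section 2 follows [1], with slightly simpler letters in (b). Properties (I) and (A) of Lemma 4 are versions of the reductions in [1]. All of these are proved here in full.

## 2. Reduction to reachability

Let DFAs for $K$ and $L$ have state sets $[m]=\{1,\dots,m\}$ and $[n]$, both with initial state 1. A letter acts as a pair of maps $(\alpha,\beta)$ on these sets. The standard NFA for $K ⧢ L$ has the *cells* of $[m]\times[n]$ as its states. It starts at $(1,1)$ and accepts at pairs of final states. A letter sends a set $T$ of cells to
$$T\cdot(\alpha,\beta)=\{(\alpha(i),j),\ (i,\beta(j)) : (i,j)\in T\}.$$

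Call a set of cells *valid* if it meets row 1 and column 1.

**Proof of (a).** A nonempty row or column stays nonempty under every letter, so only valid sets can be reached. There are $2^{mn-1}$ valid sets containing $(1,1)$, and the second term of $f(m,n)$ counts the others. ∎

**Proof of (b).** Let $m$ and $n$ be the only final states of the two DFAs. Write $+1$ for the cyclic shift, and take the letters
$$a=(+1,\ \text{constant }1),\qquad b=(\text{constant }1,\ +1),\qquad c=(+1,\ \text{constant }2).$$
The shifts make both DFAs minimal.

Call a cell *detectable* if some word is accepted from it and from no other cell. The cell $(m,n)$ is detectable. If a detectable cell has exactly one predecessor under some letter, that predecessor is detectable too.

Under $b$, the only predecessor of $(m,j)$ is $(m,j-1)$. Under $a$ if $j\ne1$, and under $c$ if $j=1$, the only predecessor of $(i,j)$ is $(i-1,j)$. Hence every cell is detectable, and any two sets of cells are distinguishable. ∎

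Now enlarge this alphabet to all pairs $(\alpha,\beta)$. This preserves minimality and distinguishability. From now on, *reachable* means reachable from $\{(1,1)\}$ over this alphabet. Part (c) reduces to the following statement.

**Proposition 3.** If $\min(m,n)\le5$ or $m=n=6$, then every valid set is reachable.

## 3. A smallest unreachable set

Suppose $S$ is an unreachable valid set with as few cells as possible. Then no word sends a smaller valid set to $S$.

Discard the empty rows and columns of $S$; the letters used below fix them. Call a set of cells *spanning* if it meets every remaining row and column. Spanning sets are valid.

We regard $S$ as a 0–1 matrix, each column as a set of rows, and each row as a set of columns. A pair $\sigma=(\pi,\tau)$ of row and column permutations acts on cells by $\sigma(i,j)=(\pi(i),\tau(j))$. It is an *automorphism* if $\sigma S=S$.

**Lemma 4.** The set $S$ has the following properties.

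- **(I)** Its rows are pairwise incomparable under inclusion, and so are its columns.
- **(U)** It is not of the form $U\cup\sigma U$ with $U\subsetneq S$ spanning.
- **(A)** It has no nontrivial automorphism.

*Proof.* (I) Suppose row $u$ is contained in another row $v$. If the two are equal, name them so that $v\ne1$. Delete one cell $(v,j)$ with $(u,j)\in S$. The result is valid. The letter that sends row $u$ to row $v$ and fixes everything else takes it to $S$, a contradiction. Columns are symmetric.

(U) Otherwise the letter $(\pi^{-1},\tau)$ sends the smaller spanning set $\{(\pi(i),j):(i,j)\in U\}$ to $U\cup\sigma U=S$.

(A) By (I), a cell of $S$ is alone in its row if and only if it is alone in its column. Call such a cell *isolated*.

There is at most one isolated cell. Suppose $(i,j)$ and $(i',j')$ are two. Replace them by a single cell of $\{i,i'\}\times\{j,j'\}$, chosen to keep the set valid. The letter $((i\ i'),(j\ j'))$ sends this cell to a diagonal of that $2\times2$ block, exchanges the two diagonals, and fixes the other cells of $S$. One or two applications therefore give $S$, a contradiction.

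A nontrivial automorphism $\sigma$ moves some cell $e\in S$, and $e$ cannot be the unique isolated cell. So $U=S\setminus\{e\}$ is spanning and $U\cup\sigma U=S$, contradicting (U). ∎

These properties give no special role to row 1 or column 1, so we may now renumber and transpose freely. Since $S\ne\{(1,1)\}$, property (I) shows that $S$ has at least two rows and two columns.

We abbreviate $\{1,2,4\}$ to $124$, and so on. We specify an automorphism by its permutation of the rows.

## 4. At most five rows

**Lemma 5.** A 0–1 matrix with $r$ rows that satisfies (I) has a nontrivial automorphism if $2\le r\le5$. The same holds if $r=6$ and some column has size 1 or 5.

*Proof.* Exchanging zeros and ones preserves both (I) and the automorphisms. No column is empty or full. For $r=2$ the columns are $\{1\}$ and $\{2\}$, and the claim is clear.

Let $r\ge3$. If $\{v\}$ is a column, then no other column contains $v$. Deleting this column and row $v$ preserves (I), and we finish by induction. A column of size $r-1$ is handled by complementing. So we may assume that $r\in\{4,5\}$ and that all columns have size between 2 and $r-2$.

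Draw a graph on the rows. Each column of size 2 is a *red* edge, and the complement of each column of size 3 is a *blue* edge. An edge may have both colours. By (I), **every red edge meets every blue edge**. For $r=5$, complementing the matrix exchanges the colours.

Suppose only one colour occurs, say red. By (I), every vertex has degree at least 2. The complementary graph then has maximum degree at most 2. It is a disjoint union of paths and cycles, so it has a nontrivial automorphism.

Suppose each colour has two disjoint edges. We may take them to be $12,34$ in red and $13,24$ in blue. Any further edge is $14$ or $23$, so $(1\,4)(2\,3)$ is an automorphism.

Otherwise $r=5$, and we may assume that the blue edges pairwise meet. They form one of the following graphs.

- *A triangle.* All red edges are sides of it. Swap the other two vertices.
- *A star with at least three leaves.* All red edges contain the centre. Some two leaves are both joined to it in red, or both not. Swap them.
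- *Two edges $12,13$.* Each red edge contains 1 or equals $23$. Rows 4 and 5 are incomparable, so $14$ and $15$ are both red. Swap 4 and 5.
- *One edge $12$.* Rows 3, 4, 5 are incomparable, so their red neighbourhoods are nonempty subsets of $12$. If two neighbourhoods coincide, swap those vertices. Otherwise they are $\{1\},\{2\},12$, say in this order, and $(1\,2)(3\,4)$ is an automorphism. ∎

Lemmas 4 and 5 prove Proposition 3 for $\min(m,n)\le5$.

## 5. Six rows and six columns

It remains to exclude the case in which $S$ has exactly six rows and six columns. View $S$ also as a bipartite graph whose vertices are the rows and columns. By Lemma 5, every degree is 2, 3 or 4.

We need two more properties. Both also hold with rows and columns exchanged.

**Lemma 6.**

- **(C)** There is no cyclic sequence of at least three distinct columns $C_i$ with $C_i\subseteq C_{i-1}\cup C_{i+1}$ for all $i$. In particular, no four distinct columns satisfy $C_1\cup C_3=C_2\cup C_4$.
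- **(F)** Let $u\ne v$ be rows, and let $W_1,\dots,W_k$ be all the columns containing $u$ but not $v$. If $k<\deg v$, there are no distinct columns $V_1,\dots,V_k$ containing $v$ but not $u$ such that $V_i\setminus\{v\}\subseteq W_i$ for all $i$.

We call the configuration forbidden by (F) a *fold of $u$ onto $v$*.

*Proof.* (C) Obtain $U$ from $S$ by shrinking each $C_i$ to $C_i\cap C_{i+1}$. Let $\sigma$ fix the rows and move each column of the cycle to the next. Then $S=U\cup\sigma U$, so $U$ meets every row. By (I), each $C_i\cap C_{i+1}$ is a nonempty proper subset of $C_i$. This contradicts (U).

(F) By (I), $k\ge1$. For each $i$, replace the two cells $(u,W_i)$ and $(v,V_i)$ by the single cell $(u,V_i)$. The new set is smaller. It is spanning because $k<\deg v$ and $|W_i|\ge2$.

Apply the letter that sends $u$ to $v$, sends each $V_i$ to $W_i$, and fixes everything else. Each new cell produces the two cells it replaced. Every other cell produces itself and possibly one more cell of $S$. So the image is $S$, a contradiction. ∎

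### Step 1. Not all degrees are 3

Otherwise, by Kőnig's theorem [4] that a regular bipartite graph splits into perfect matchings, $S$ is a disjoint union of three bijections $\mu_1,\mu_2,\mu_3$ from rows to columns. The permutations $\mu_1^{-1}\mu_2$, $\mu_2^{-1}\mu_3$, $\mu_3^{-1}\mu_1$ have no fixed points, and their product is the identity.

If two of them had the same cycle type, the corresponding unions of two matchings would be isomorphic and would cover $S$, contradicting (U). So they have three distinct types among $6$, $4+2$, $3+3$ and $2+2+2$. By parity these are not the first three.

Hence $S$ consists of three disjoint 4-cycles and a perfect matching between them. The number of matching edges from the rows of cycle $i$ to the columns of cycle $i+1\pmod 3$ does not depend on $i$, since each cycle has two rows and two columns. Rotating the three cycles, together with the matching edges, gives an automorphism. This contradicts (A).

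### Step 2. Some degree is 2

Otherwise all degrees are 3 or 4, and we may assume that $Q=1234$ is a column. Every other column contains 5 or 6.

Besides $Q$, one or two columns miss row 6, and each has at least two elements in $Q$. Let $X$ be the set of elements of $Q$ common to these columns. If $X$ were empty, they would be, say, $125$ and $345$, and together with $Q$ they would violate (C). So $X\neq\emptyset$. Define $Y\ne\emptyset$ in the same way from the columns that miss row 5.

Let $i\in X$ and $j\in Y$. Rows $i$ and 6 together cover all columns, and so do rows $j$ and 5. By (C), $i=j$. Thus $X=Y=\{i\}$, so each of $X,Y$ comes from two columns. Row $i$ lies in these four columns and in $Q$, which is impossible.

### Step 3. The neighbours of a vertex of degree 2

Let row $a$ lie in exactly two columns $B,C$. By (I), $B\cap C=\{a\}$. We claim:

> (∗) No other column is contained in $B\cup C$, and $|B|+|C|\le5$.

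Suppose another column $D$ lies in $B\cup C$. By (I), it meets both $B$ and $C$. If $D\cap C=\{v\}$, then $W_1=B$, $V_1=D$ is a fold of $a$ onto $v$. So $D$ has at least two elements in $C$, and likewise in $B$.

If $|B|=|C|=3$, then $B,C,D$ violate (C). Otherwise, say, $|B|=4$ and $|C|=3$, and $B\cup C$ contains every row. Then all four other columns contain both rows of $C\setminus\{a\}$, so these two rows are equal. This contradicts (I) and proves the first assertion.

If $|B|+|C|\ge6$, it follows that $B\cup C$ misses exactly one row, which lies in all four other columns. Their traces on $(B\cup C)\setminus\{a\}=1234$ are four incomparable sets.

If all four traces are pairs, they contain a cycle, and the corresponding columns violate (C). Otherwise one trace is, say, $\{4\}$ or $123$. The other three then all avoid 4 or all contain 4, and they cut out on $123$ either the three singletons or the three pairs. Two of the rows 1, 2, 3 lie in the same one of $B,C$, and swapping them contradicts (A). This proves (∗).

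By (∗) and its transpose, the neighbours of any vertex of degree 2 have degrees $(2,2)$ or $(2,3)$.

### Step 4. The degrees $(2,2)$ do not occur

Otherwise we may assume that there is a column $\{a,b\}$ whose two rows have degree 2. Their other columns are $B=\{a\}\cup B'$ and $C=\{b\}\cup C'$, where $B',C'\subseteq1234$ have size 1 or 2.

The remaining three columns are incomparable subsets of $1234$ of size 2 or 3. If two are triples, say $123$ and $124$, the third contains $34$, and the three violate (C). So does a triangle of pairs. Up to renumbering, this leaves
$$\{14,24,34\},\qquad\{14,24,123\},\qquad\{12,23,34\}.$$

In the first two cases, $W_1=24$, $V_1=14$ must not be a fold of 2 onto 1. So one of $B',C'$ contains 2 but not 1. By symmetry, the other contains 1 but not 2.

In the first case, $B'$ therefore contains exactly one of any two of the rows 1, 2, 3, which is impossible.

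In the second case, say $1\in B'$ and $2\in C'$. Row 3 is contained in neither row 1 nor row 2, so $B'=13$ and $C'=23$. Then $(1\,2)(a\,b)$ is an automorphism.

In the third case, $W_1=12$, $V_1=23$ must not be a fold of 1 onto 3. Since $12$ is a column, it follows that one of $B',C'$ is $\{1\}$ or $14$. By symmetry, one of them is $\{4\}$ or $14$. If neither is $14$, then $S$ is a 12-cycle, contradicting (A). So let $B'=14$. By (∗) at row $a$, the set $C'$ contains 2 or 3, and by symmetry we may take 3. Then $\deg 3=3$, and $(W_1,W_2)=(12,B)$, $(V_1,V_2)=(23,34)$ is a fold of 1 onto 3.

### Step 5. The remaining case

The vertices of degree 2 now come in adjacent pairs. Each pair consists of a row $a$ and a column $P$ on a path $x,P,a,B$, where row $x$ and column $B$ have degree 3. By (I), $x\notin B$. By (A), no two such paths have the same two ends.

Replace each such path by a *marked* cell $(x,B)$. This gives an $s\times s$ matrix $S'$ with all degrees at least 3 and with $6-s\ge1$ marks. So $s\in\{3,4,5\}$. Rows and columns that contain a mark have degree 3. An automorphism of $S'$ that preserves the marks extends to $S$.

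*Case $s=3$.* All entries of $S'$ are 1. By (A), the three marks are not a perfect matching, so we may assume that some row $u$ has no mark. Some other row $v$ has at most one mark, and by (I) it has exactly one. If this mark comes from the path $v,P,a,B$, then $W_1=B$, $V_1=P$ is a fold of $u$ onto $v$.

*Case $s=4$.* At least two rows have no mark. A row of degree 4 would be one of them and would contain another, contradicting (I). The same holds for columns. So we can number the columns $C_1,\dots,C_4$ of $S'$ so that $C_i$ misses only row $i$.

Read a mark $(i,C_j)$ as an arc $i\to j$. Two distinct arcs are exchanged by some permutation of $1234$ unless they form a directed path on three vertices. By (A), we may therefore assume that the arcs are $1\to2\to3$. In $S$ we then have the columns $C_1=234$, $C_2=\{a,3,4\}$, $C_4=123$ and $P=\{1,a\}$, while $C_3$ contains both 1 and 4. So $(W_1,W_2)=(C_1,C_2)$, $(V_1,V_2)=(C_4,P)$ is a fold of 4 onto 1.

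*Case $s=5$.* There is one path $x,P,a,B$, and only $a$ and $P$ have degree 2 in $S$. Let $P,D,E$ be the columns containing $x$. The two columns other than $P,B,D,E$ avoid $a$ and $x$, so they are, say, $123$ and $124$. Each of the rows 3 and 4 lies in at least two of $B,D,E$.

If $4\in D$ and $3\in E$, then $D\cup123=E\cup124$, contradicting (C). The same holds with $D$ and $E$ exchanged. Hence rows 3 and 4 both miss the same one of $D,E$, say $E$. Then $B=\{a,3,4\}$ and $E=\{x,1,2\}$. Rows 1 and 2 now agree outside column $D$, contradicting (I).

This proves Proposition 3, and with it Theorem 1. ∎

## 6. The bound fails for large automata

We now prove Theorem 2. Nothing above depends on this section.

Every reachable set other than $\{(1,1)\}$ is an image under a nonidentity letter. We show that a uniformly random $S\subseteq[n]^2$ is such an image with probability $o(1)$. Since $f(n,n)\ge2^{n^2-1}$, this gives the first assertion.

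Let $\mathcal E$ be the event that every row and column of $S$ has at most $2n/3$ cells. By Hoeffding's inequality [5], a given row or column is larger with probability at most $e^{-n/18}$. So $\Pr(\mathcal E)\to1$. Put $\ell=\lceil7\log_2n\rceil$.

**Letters in which $\alpha$ or $\beta$ omits at least $\ell$ values.** Say $\beta$ does, and write $S_j$ for column $j$ of $S$. If $S=T\cdot(\alpha,\beta)$, then every omitted value $j$ satisfies
$$S_j=\alpha(T_j)\subseteq\alpha(S_{\beta(j)}).$$

Condition on the columns indexed by the image of $\beta$. If they all have size at most $2n/3$, these inclusions are independent events, each of probability at most $2^{-n/3}$. There are $n^{2n}$ letters. So the probability that $\mathcal E$ holds and $S$ is an image under a letter of this kind is at most
$$n^{2n}2^{-n\ell/3}\le n^{-n/3}.$$

**All other nonidentity letters.** Here every fibre of $\alpha$ and of $\beta$ has size at most $\ell$. Suppose the two maps move $k\ge1$ points in total. Let $M$ be the set of cells lying in a moved row or a moved column, so that $|M|\ge kn/2$.

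For each $(i,j)\in M$, join the distinct cells $(\alpha(i),j)$ and $(i,\beta(j))$. This gives a multigraph with $|M|$ edges and maximum degree at most $2\ell$. Cells outside $M$ produce only themselves. So if $S$ is an image under this letter, every cell of $S\cap M$ has a neighbour in $S$.

At least $|M|/3$ cells of $M$ have degree at most 2. The closed neighbourhood of such a cell meets at most $3(2\ell+1)$ closed neighbourhoods. We can therefore greedily choose at least $kn/(18(2\ell+1))$ of these cells with pairwise disjoint closed neighbourhoods.

Independently, each chosen cell lies in $S$ without a neighbour in $S$ with probability at least $1/8$. Hence $S$ is an image under this letter with probability at most $\theta^k$, where
$$\theta=(7/8)^{n/(18(2\ell+1))}.$$
At most $(2n^2)^k$ letters move exactly $k$ points, and $\sum_{k\ge1}(2n^2\theta)^k\to0$. This proves the first assertion.

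Finally, fix $n_0$ and an unreachable valid set $S\subseteq[n_0]^2$, and let $m,n\ge n_0$. Nonempty rows and columns stay nonempty, so a path to $S$ in $[m]\times[n]$ would stay inside $[n_0]^2$. After redefining its letters on unoccupied rows and columns, it would be a path to $S$ in the $n_0\times n_0$ automaton. So $S$ is also unreachable in $[m]\times[n]$, and $f(m,n)$ is not attained. ∎
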